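\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Up}{\mathsf{Pol}^{\uparrow}}
\newcommand{\Down}{\mathsf{Pol}^{\downarrow}}
\newcommand{\EO}{\#\mathrm{EO}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lev}{lev}

\title{Eulerian orientations and Hadamard codes:\\ A characterization at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
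The $\delta_1$-affine signatures are a recursively defined tractable class for the problem $\EO$ of counting restricted Eulerian orientations. Shao and Tang showed that a signature at the first level of the recursion is a multiple of a balanced Hadamard code, unless its support has three strings. We extend this characterization to all levels, and to the larger class of tractable signatures in the $\EO$ dichotomy. Up to exchanging $0$ and $1$, a tractable signature is an explicit concatenation of Hadamard codes if and only if no pinning to $0$ leaves exactly three strings. At level $t$, every other signature has at most $2^{t+1}-1$ strings, and this bound is attained for every $t$. We also determine the tractable complex weights on these concatenations. Finally, we show that the exceptions cannot be described in a similar way. They include an affine copy of every non-affine binary code, and recognizing $\delta_1$-affine signatures is coNP-complete.
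\end{abstract}

\noindent\emph{Keywords:} Eulerian orientations, Hadamard codes, Counting problems, Tractable classes

\section{Introduction}

An orientation of a graph is Eulerian if every vertex has as many incoming as outgoing edges. Euler's theorem makes it easy to tell whether such an orientation exists, but counting them is \#P-complete~\cite{MW}. Restrictions at the vertices can make counting easy again, as happens in some settings of the six-vertex model~\cite{CFX}. Shao and Tang~\cite{ST} found a large family of such restrictions. The family is defined by a recursion, and they proved that its first level is described by Hadamard codes. They noted that explicit expressions for the whole family are hard to obtain. This paper determines how far the connection with Hadamard codes extends.

We first recall the counting problem, introduced in~\cite{CFS}. A \emph{signature} is a function $f$ on $\Z_2^I$, where $I$ is a finite set of coordinates and $|I|$ is the arity. Signatures are 0-1 valued unless stated otherwise, and we identify $f$ with its support $\mathscr S(f)$. The \emph{excess} of a string $v$ is
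\[
w(v)=\sum_{e\in I}(2v_e-1),
\]
the number of $1$s minus the number of $0$s. An \emph{EO signature} is one supported on strings of excess $0$. An instance of $\EO(\mathcal F)$ is a graph in which each vertex carries a signature from $\mathcal F$, whose coordinates are the edge ends at that vertex. An orientation writes $0$ at the head and $1$ at the tail of each edge. The task is to sum, over all orientations, the product of the values at the vertices.

The complexity of $\EO$ is now known. It is governed by the following class, where $+$ is addition in $\Z_2^I$.

\begin{definition}[\cite{MWX2,GSS}]
An EO signature with support $S$ is in $\Up$ if, for all $\alpha,\beta,\gamma\in S$, either $\alpha+\beta+\gamma\in S$ or $w(\alpha+\beta+\gamma)>0$. The class $\Down$ is obtained by exchanging $0$ and $1$.
\end{definition}

For a finite set $\mathcal F$ of 0-1 valued EO signatures, $\EO(\mathcal F)$ is tractable if $\mathcal F\subseteq\Up$ or $\mathcal F\subseteq \Down$, and is \#P-hard otherwise. The hardness is due to Meng, Wang and Xia~\cite{MWX2}, and the algorithm to Guan, Shao and Shi~\cite{GSS}. The same condition appears in the full dichotomy for complex-valued Boolean Holant problems~\cite{LMW}. These results specify the tractable signatures by a closure condition, and our aim is to say what the signatures look like. We treat $\Up$ throughout, since $\Down$ is symmetric.

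Let $\A$ be the class of EO signatures whose support is \emph{affine}, that is, closed under sums of three strings. Let $\delta_1$ be the unary signature with support $\{1\}$. Let $g_e^0$ be obtained from $g$ by pinning coordinate $e$ to $0$ and deleting it.

\begin{definition}[$\delta_1$-affine signatures~\cite{ST}, and their levels]
An EO signature $f$ is \emph{$\delta_1$-affine}, written $f\in\D_1$, if $f=\delta_1\otimes g$ and $g_e^0\in\A\cup\D_1$ for every coordinate $e$ of $g$. Affine signatures have \emph{level} $0$. A non-affine $f\in\D_1$ has level $\lev(f)=1+\max_e\lev(g_e^0)$.
\end{definition}

The signatures of level $1$ are the \emph{kernels} of~\cite{ST}. For $u\in\Z_2^k$ put
\[
h_k(u)=\bigl(1+\langle \ell,u\rangle\bigr)_{\ell\in\Z_2^k}.
\]
These strings form the Hadamard code of length $2^k$. The excess of $h_k(u)$ is $2^k$ for $u=0$, and $0$ otherwise. The strings with $u\neq0$ form the \emph{balanced} Hadamard code. We write $v^m$ for the concatenation of $m$ copies of $v$.

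\begin{theorem}[Shao and Tang~\cite{ST}]\label{thm:ST}
A kernel either has exactly three strings, or is $\{h_k(u)^m\mid u\ne0\}$ for some $k\geq3$ and $m\geq1$, up to a permutation of coordinates.
\end{theorem}

Kernels with three strings are called \emph{trivial}. We show that they are the only obstruction to a Hadamard description at any level. A \emph{face} of a support $S$ is a nonempty set of the form
\[
S[J]=\{x\in S\mid x_e=0\text{ for all }e\in J\},\qquad J\subseteq I .
\]
Thus faces are the results of pinning to $0$, with the pinned coordinates retained. Above the first level, several Hadamard codes can occur together and share variables.

\begin{definition}[Hadamard sum]\label{def:sum}
Let $q,r\geq0$. For $1\le i\le q$, fix integers $j_i\geq3$ and $m_i\geq1$, and a surjective affine map $u_i:\Z_2^r\to\Z_2^{r_i}$ with $r_i\ge0$. Put $k_i=r_i+j_i$. List the coordinates of
\[
h_{k_1}(u_1(\xi),\eta_1)^{m_1}\cdots h_{k_q}(u_q(\xi),\eta_q)^{m_q}
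\]
as affine functions of $\xi\in\Z_2^r$ and $\eta_i\in\Z_2^{j_i}$. Insert or delete any number of \emph{opposite pairs} $\lambda(\xi),\,1+\lambda(\xi)$ of affine functions of $\xi$ alone, and reorder the list. If $\Phi$ is the resulting map, then
\[
\{\Phi(\xi,\eta_1,\dots,\eta_q)\mid (u_i(\xi),\eta_i)\neq0\text{ for every }i\}
\]
is a \emph{Hadamard sum}.
\end{definition}

\begin{example}
For $q=0$ we obtain affine EO signatures. For $r=0$ we obtain tensor products of non-trivial kernels, possibly with constant coordinates added in pairs. For an example with a shared variable, take $r=1$ and $h_4(\xi,\eta_1)\,h_4(1+\xi,\eta_2)$. The first code has a coordinate $1+\xi$ and the second has a coordinate $\xi$. Deleting this pair gives a Hadamard sum of arity $30$ with $112$ strings.
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a nonzero EO signature $f$, the following are equivalent.
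\begin{enumerate}
\item $f\in\Up$, and no face of $f$ has exactly three strings.
\item $f\in\A\cup\D_1$, and no face of $f$ has exactly three strings.
\item $\mathscr S(f)$ is a Hadamard sum.
\end{enumerate}
A Hadamard sum of arity $2n$ with $q\geq1$ has level $n+1-\min_i m_i2^{k_i-1}$.
\end{theorem}

The next theorem shows that at each level the exceptions are small. Levels are defined only in $\A\cup\D_1$, so we use a parameter that makes sense in all of $\Up$. The \emph{depth} of a signature is the largest number of non-affine faces in a chain under inclusion. The depth is never larger than the level (Lemma~\ref{lem:criterion}).

\begin{theorem}\label{thm:levels}
Let $t\geq1$, and let $f\in\Up$ be nonzero and of depth at most $t$. (This includes every nonzero $\delta_1$-affine signature of level at most $t$.) Then $\mathscr S(f)$ is a Hadamard sum, or
\[
|\mathscr S(f)|\leq 2^{t+1}-1 .
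\]
For every $t$, there is a $\delta_1$-affine signature of level $t$ and depth $t$ that has $2^{t+1}-1$ strings and is not a Hadamard sum.
\end{theorem}

The case $t=1$ contains Theorem~\ref{thm:ST}, which our proofs do not use. We can also allow weights. Let $\A_{\mathbb C}$ be the class of complex-valued affine signatures of~\cite{CLX}, recalled in Section~\ref{sec:weights}.

\begin{theorem}\label{thm:weights}
Let $\mathcal F$ be a finite set of EO signatures with algebraic complex values, whose supports are Hadamard sums and are not all affine. If every $f\in\mathcal F$ agrees on its support with a member of $\A_{\mathbb C}$, then $\EO(\mathcal F)$ is tractable. Otherwise it is \#P-hard.
\end{theorem}

One would like a normal form that also covers the signatures with a three-string face. We do not give one, and our last theorem explains why.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
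\item For $t\ge1$, every non-affine subset of $\Z_2^{t+1}$ is mapped by some injective affine map onto the support of a $\delta_1$-affine signature of depth at most $t$.
\item Given the list of strings of an EO signature $f$, it is coNP-complete to decide whether $f\in\A\cup\D_1$. This holds even if $f$ is promised to lie in $\Up$.
\end{enumerate}
\end{theorem}

So, unless $\mathrm{NP}=\mathrm{coNP}$, the whole class $\A\cup\D_1$ has no normal form with short, efficiently verifiable parameters. Hadamard sums, in contrast, can be recognized in polynomial time, because condition 1 of Theorem~\ref{thm:main} can be tested one triple of strings at a time.

Theorem~\ref{thm:ST} is the closest earlier result. Meng, Wang and Xia~\cite{MWX1} independently found the related tractable classes of rebalancing and pure signatures, but gave no normal form of the present kind. We borrow their observation that strings of positive excess can be added to signatures without changing the value of an instance. The cubic expression in Lemma~\ref{lem:majority} comes from the analysis of the algorithm in~\cite{GSS}, and starting from a column with many $0$s is a step in the proof in~\cite{ST}. Recovering the multiplicities of columns from the weights of codewords is a standard argument, familiar from Bonisoli's theorem on equidistant codes~\cite{Bon}.

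Section~\ref{sec:pre} fixes notation and removes the recursion from the definition of $\D_1$. Sections~\ref{sec:main} and~\ref{sec:levels} prove the characterizations, Theorems~\ref{thm:main} and~\ref{thm:levels}. Section~\ref{sec:weights} treats weights, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notations}

A \emph{flat} $V$ is a nonempty affine subspace of $\Z_2^I$, and $\vec V=V+V$ is its direction space. The affine hull of $X$ is $\aff X$, and $\ind_X$ is its indicator function. We use the notation $X[J]$ for any set $X$ of strings, and write $X[e]$ for $X[\{e\}]$. The restriction of a string $v$ to $E\subseteq I$ is $v_E$, and $v\vee v'$ is the coordinatewise OR. We write $\supp y$ for the set of coordinates at which $y$ is $1$. For a linear subspace $K$, we put $\supp K=\bigcup_{y\in K}\supp y$.

A face of a face is a face. Faces of affine sets are affine, and faces of members of $\Up$ are in $\Up$. Every face $F$ of $S$ satisfies $F=S\cap\aff F$.

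Flipping a $0$ raises the excess by $2$, and flipping a $1$ lowers it by $2$. Hence
\begin{equation}\label{eq:flip}
w(v+y)\le w(v)+2|\supp y|,\quad\text{with equality iff $v$ vanishes on $\supp y$.}
\end{equation}
If $S\in\Up$, $x\in S$ and $0\neq y\in S+S$, then $w(x+y)\geq0$. Therefore
\begin{equation}\label{eq:zero}
x_e=0\quad\text{for some }e\in\supp y .
\end{equation}

For a nonempty set $T$ of strings, let $n_0(T)$ and $n_1(T)$ count the coordinates that are constantly $0$ and constantly $1$ on $T$. Put $\Delta(T)=n_1(T)-n_0(T)$. If $T\subseteq S$, then the smallest face $F$ containing $T$ has $n_0(F)=n_0(T)$, so
\begin{equation}\label{eq:closure}
\Delta(F)\leq\Delta(T).
\end{equation}
For $s_1,s_2,s_3\in\{\pm1\}$, the number $s_1s_2s_3+s_1+s_2+s_3$ equals $4s_1$ if the signs agree, and $0$ otherwise. Summing over the coordinates, we see that strings of excess $0$ satisfy
\begin{equation}\label{eq:triple}
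w(\alpha+\beta+\gamma)=4\Delta(\{\alpha,\beta,\gamma\}).
\end{equation}

\subsection{$\delta_1$-affine signatures}

\begin{lemma}\label{lem:criterion}
An EO signature $f$ is in $\A\cup\D_1$ if and only if $\Delta(F)>0$ for every non-affine face $F$. If $f\in\D_1$ is not affine, then
\[
\lev(f)=1+\max\{n_0(F)\mid F\text{ is a non-affine face of }f\},
\]
and the depth of $f$ is at most $\lev(f)$.
\end{lemma}

\begin{proof}
We use induction on the arity, and may assume that $f$ is not affine. Each of the two conditions gives a factorization $f=\delta_1\otimes g$. For the second condition, this follows by taking $F=\mathscr S(f)$.

A face with $n_0(F)=0$ then has $\Delta(F)>0$ automatically. The faces on which a coordinate $e$ vanishes correspond to the faces of $g_e^0$, by deleting $e$ and the coordinate of $\delta_1$. This correspondence preserves $\Delta$ and affineness, and it lowers $n_0$ by one. The equivalence and the formula follow from the induction hypothesis for the signatures $g_e^0$. Finally, $n_0$ increases strictly along a strictly decreasing chain of faces, which bounds the depth.
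\end{proof}

\begin{corollary}\label{cor:inclusions}
\begin{enumerate}
\item $\A\cup\D_1\subseteq\Up$.
\item If $w\geq0$ on a flat $V$, then $S=\{v\in V\mid w(v)=0\}$ is in $\A\cup\D_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, let $F$ be the smallest face containing $\alpha,\beta,\gamma$. If $F$ is affine, it contains their sum. Otherwise the sum has positive excess, by Lemma~\ref{lem:criterion}, \eqref{eq:closure} and \eqref{eq:triple}.

For the second part, let $F$ be a non-affine face. Then $\aff F\subseteq V$ contains a string outside $S$, so the average of $w$ over $\aff F$ is positive. A non-constant coordinate is $0$ on exactly half of a flat, so this average equals $\Delta(F)$.
\end{proof}

\section{Characterization by Hadamard sums}\label{sec:main}

The proof of Theorem~\ref{thm:main} has three parts. In Section~\ref{sub:minimal} we show that a minimal non-affine face with more than three strings is a flat with one point removed. In Section~\ref{sub:systems} we give a description of Hadamard sums that behaves well under passing to faces. In Section~\ref{sub:construction} we choose a punctured flat whose missing point has the least excess. We show that its translates account for one Hadamard code, and obtain the other codes by induction.

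\subsection{Minimal non-affine faces}\label{sub:minimal}

\begin{lemma}\label{lem:majority}
Every non-affine $S\in\Up$ has a proper face $S[e]$ with $|S[e]|>|S|/2$.
\end{lemma}

\begin{proof}
Let $\mu_e$ be the average of $2x_e-1$ over $x\in S$, so that $\sum_e\mu_e=0$. For independent uniform $\alpha,\beta,\gamma\in S$, the expectation of $w(\alpha+\beta+\gamma)$ is $\sum_e\mu_e^3$. It is positive, because $S\in\Up$ is not affine. Hence $\mu_e^3>\mu_e$ for some $e$, which means $-1<\mu_e<0$.
\end{proof}

\begin{definition}[Cell]
A \emph{cell} of an EO support $S$ is a pair $(a,K)$ in which $K$ is a linear subspace of dimension at least $3$, the string $a$ is $1$ on $\supp K$, and $a+y\in S$ for all nonzero $y\in K$. The \emph{excess} of the cell is $w(a)$.
\end{definition}

The excess of a cell is positive, since $w(a)=2|\supp y|$ for each nonzero $y\in K$. A cell of a face of $S$ is a cell of $S$.

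\begin{lemma}\label{lem:minimal}
Let $S\in\Up$ be non-affine, with $|S|\ne3$ and all proper faces affine. Then $S=(a+K)\setminus\{a\}$ for a cell $(a,K)$.
\end{lemma}

\begin{proof}
We have $|S|\geq4$. Lemma~\ref{lem:majority} gives an affine face $A$ with $|A|>|S|/2$, and so $|A|\geq4$. Fix $x\in S\setminus A$, and let $C=x+\vec A$. This flat is disjoint from $A$. It is not contained in $S$, because $|S\setminus A|<|A|$.

Suppose that $C\setminus S$ contains two strings $b$ and $b+y$. By \eqref{eq:zero}, there is $e\in\supp y$ with $x_e=0$. Exchanging the two strings if necessary, we may assume $b_e=0$. Coordinate $e$ is not constant on $A$, so $S[e]$ is a proper face and contains some $\alpha\in A$. This face contains $x$, $\alpha$ and $\alpha+x+b$, but not their sum $b$. This is a contradiction.

Thus $C\setminus S$ is a single string $a$. Counting gives $S=(A\cup C)\setminus\{a\}$, and $A\cup C$ is a flat $a+K$ of dimension at least $3$. If $a_e=0$ for some $e\in\supp K$, then $S[e]$ is a proper face of odd size $|A|-1\geq3$, which cannot be affine. So $(a,K)$ is a cell.
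\end{proof}

\subsection{Hadamard systems}\label{sub:systems}

\begin{definition}[Hadamard system]
A \emph{Hadamard system} for $S$ consists of a flat $V$, linear subspaces $K_1,\dots,K_q\subseteq\vec V$ of dimension at least $3$ with pairwise disjoint supports $E_1,\dots,E_q$, and positive numbers $c_1,\dots,c_q$, where $q\ge0$. We require that each set
\[
H_i=\{v\in V\mid v\text{ is $1$ on }E_i\}
\]
be nonempty, and that
\[
w=\sum_{i}c_i\ind_{H_i}\ \text{ on }V,\qquad S=V\setminus\bigcup_{i}H_i .
\]
\end{definition}

\begin{lemma}\label{lem:system}
Suppose that $S$ has a Hadamard system.
\begin{enumerate}
\item[(a)] $S+S=\vec V$ and $\aff S=V$. In particular, $S$ is affine if and only if $q=0$.
\item[(b)] If $V[J]\neq\emptyset$, then $S[J]$ has a Hadamard system on $V[J]$. It consists of the $K_i$ and $c_i$ for which $H_i$ meets $V[J]$.
\item[(c)] Each $H_i$ contains a string $a$ lying in no other $H_{i'}$. For every such $a$, the pair $(a,K_i)$ is a cell of excess $c_i$.
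\item[(d)] If $S+z=S$, then $z$ vanishes on every $E_i$. Hence $w(v+z)=w(v)$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A coset of $K_i$ meets $H_i$ in at most one point, and translation by $K_i$ preserves every other $H_{i'}$. Also $|K_i|>2$. So, given one or two strings of $V$, we can translate them by a common element of $K_i$ until they lie outside $H_i$, without affecting membership in the other sets.

For (a), take $v\in V$ and $z\in\vec V$, and apply this step to $v,v+z$ for every $i$. We obtain two strings of $S$ with difference $z$.

For (b), note that if $H_i$ meets $V[J]$, then $J\cap E_i=\emptyset$. So $K_i$ lies in the direction space of $V[J]$.

For (c), apply the step to a string of $H_i$ for every $i'\neq i$. If $a$ lies only in $H_i$, then the other strings of $a+K_i$ lie in none of the sets, and hence in $S$.

For (d), suppose that $z$ is nonzero on $E_i$, and take $v\in H_i$. Then $v+z\notin H_i$. Applying the step to $v,v+z$ for every $i'\ne i$ gives $v'\notin S$ with $v'+z\in S$, a contradiction.
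\end{proof}

\begin{lemma}\label{lem:normal}
A set has a Hadamard system if and only if it is a Hadamard sum. The parameters correspond by $c_i=m_i2^{k_i}$.
\end{lemma}

\begin{proof}
Given a Hadamard sum, let $V$ be the image of $\Phi$, and let $K_i$ consist of the differences obtained by changing $\eta_i$. Then $\dim K_i=j_i$, and $E_i$ consists of the coordinates that depend on $\eta_i$. These are the functions $1+\langle\ell,(u_i(\xi),\eta_i)\rangle$ in which $\ell$ has a nonzero $\eta_i$-part. Such vectors $\ell$ span $\Z_2^{k_i}$, so $H_i$ is the image of the nonempty set $\{(u_i(\xi),\eta_i)=0\}$. Opposite pairs contribute nothing to the excess. Hence $w=\sum_im_i2^{k_i}\ind_{H_i}$ on $V$.

Conversely, suppose a system is given. Let $\xi:V\to\Z_2^r$ be an affine surjection whose fibers are the cosets of $K_1+\dots+K_q$. Choose $j_i=\dim K_i$ coordinates in $E_i$ that are linearly independent on $K_i$, and let $\eta_i$ be the vector of their complements. Then $(\xi,\eta_1,\dots,\eta_q)$ is a system of affine coordinates on $V$, in which translation by $K_i$ changes only $\eta_i$. The flat $H_i$ lies in $\{\eta_i=0\}$ and is invariant under the other $K_{i'}$. So $H_i=\{(u_i(\xi),\eta_i)=0\}$ for some affine surjection $u_i$. Let $k_i$ be the codimension of $H_i$ in $V$, and put $m_i=c_i/2^{k_i}$. The coordinates of $h_{k_i}(u_i(\xi),\eta_i)$ are exactly the affine functions on $V$ that are $1$ on $H_i$, each listed once.

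For an affine function $\lambda:V\to\Z_2$, let $\nu(\lambda)$ be the number of coordinates in $I$ equal to $\lambda$ on $V$, minus the number equal to $1+\lambda$. By orthogonality of characters, $\nu(\lambda)$ is the average of $(2\lambda-1)w$ over $V$. Therefore
\begin{equation}\label{eq:nu}
\nu(\lambda)=\sum_{i:\ \lambda=1\text{ on }H_i}m_i\ -\sum_{i:\ \lambda=0\text{ on }H_i}m_i .
\end{equation}
The coordinates in $I$ that depend on $\eta_i$ are those in $E_i$, and they are all $1$ on $H_i$. If $\lambda$ depends on $\eta_i$ and is $1$ on $H_i$, then \eqref{eq:nu} gives $\nu(\lambda)=m_i$, and $1+\lambda$ does not occur. So $\lambda$ occurs exactly $m_i$ times, and $m_i$ is a positive integer.

The coordinate list of $V$ and the concatenation in Definition~\ref{def:sum} thus have the same entries depending on the $\eta_i$. By \eqref{eq:nu}, they also have the same function $\nu$. So they differ only by opposite pairs of functions of $\xi$.
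\end{proof}

\subsection{Constructing a Hadamard system}\label{sub:construction}

\begin{lemma}\label{lem:construction}
If a nonempty $S\in\Up$ has no face with exactly three strings, then $S$ has a Hadamard system.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S$ is affine, take $V=S$ and $q=0$. Otherwise, Lemma~\ref{lem:minimal} applied to a minimal non-affine face shows that $S$ has a cell. Choose a cell $(a,K)$ whose excess $c$ is as small as possible. Put $j=\dim K$, $E=\supp K$ and $m=c/2^j$.

For each linear form $\psi$ on $K$, define
\[
E_\psi=\{e\in I\mid y_e=\psi(y)\text{ for all }y\in K\},\qquad w_\psi(v)=\sum_{e\in E_\psi}(2v_e-1).
\]
We call the sets $E_\psi$ with $\psi\neq0$ \emph{classes}. They partition $E$, and $\supp y$ is the union of the classes with $\psi(y)=1$. For every string $v$ and every $y\in K$ we have $w(v+y)=\sum_\psi(-1)^{\psi(y)}w_\psi(v)$. Inverting this gives
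\begin{equation}\label{eq:fourier}
w_\psi(v)=2^{-j}\sum_{y\in K}(-1)^{\psi(y)}w(v+y).
\end{equation}
At $v=a$ we get $w_\psi(a)=m$, so every class has $m$ coordinates. Consequently, each nonzero $y\in K$ has $|\supp y|=c/2$. The supports of two distinct nonzero elements of $K$ share $2^{j-2}m<|E|/2$ coordinates, and neither contains the other.

For $e\in E$, the face $S[e]$ is nonempty and proper, as one sees from $(a+K)\setminus\{a\}$. By induction, it has a Hadamard system. By Lemma~\ref{lem:system}(c) and the choice of $c$, \emph{all constants of this system are at least $c$}.

\medskip\noindent\textbf{Claim 1:} Every $x\in S$ is of one of the following types.
\begin{enumerate}
\item[(I)] $x+K\subseteq S$.
\item[(II)] Exactly one string of $x+K$ lies outside $S$, and this string is $1$ on $E$.
\item[(III)] $x$ vanishes on $E$.
\end{enumerate}

Since $K\subseteq S+S$, we have $w\geq0$ on $x+K$, with equality exactly at the strings of $S$. By \eqref{eq:fourier}, $w_0(x)\geq0$. As $w(x)=0$, it follows that $x$ vanishes on at least half of $E$. Let $B=\{y\in K\mid x+y\notin S\}$, and assume that $B\neq\emptyset$. Call $y\in B$ \emph{exposed} if $x_e=y_e=0$ for some $e\in E$.

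Suppose first that no element of $B$ is exposed. Then the zeros of $x$ in $E$ lie in $\supp y$ for every $y\in B$. Two such supports share fewer than $|E|/2$ coordinates, so $B=\{y\}$. Put $b=x+y$. By \eqref{eq:fourier}, all the numbers $w_\psi(b)$ are equal. On a class with $\psi(y)=0$, the string $b$ agrees with $x$ and is all $1$s. So the common value is $m$, and $b$ is $1$ on $E$. This is type (II).

Now suppose that $y\in B$ is exposed, with $x_e=y_e=0$. Choose $y'\in K$ with $y'_e=1$. The strings $x$, $a+y'$ and $a+y'+y$ lie in $S[e]$, so
\begin{equation}\label{eq:exposed}
x+y\in\aff S[e]\setminus S[e].
\end{equation}
The system of $S[e]$ gives $w(x+y)\geq c$. By \eqref{eq:flip}, we conclude that $w(x+y)=c$ and that $x$ vanishes on $\supp y$.

No other element of $K$ has a support containing $\supp y$. Hence every element of $B$ is exposed, and the same conclusions hold for it. Conversely, if $x$ vanishes on the support of a nonzero $y''\in K$, then $y''\in B$ by \eqref{eq:flip}. So $Y=B\cup\{0\}$ is the linear subspace of those elements of $K$ on whose support $x$ vanishes.

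By \eqref{eq:fourier}, $w_\psi(x)=m(|Y|-1)$ for each $\psi$ that vanishes on $Y$. Suppose that $Y\neq K$. Then some such $\psi$ is nonzero, and $w_\psi(x)\le m$ forces $Y=\{0,y\}$. But now $x$ is $1$ on every class with $\psi(y)=0$, although $y$ is exposed. Therefore $Y=K$, which is type (III).

\medskip\noindent\textbf{Claim 2:} Type (III) does not occur.

Suppose that $x\in S$ vanishes on $E$. Take a nonzero $y\in K$, and put $b=x+y$ and $D=E\setminus\supp y$. Then $w(b)=c$, and $y$ is exposed by any $e\in D$. By \eqref{eq:exposed}, $b$ lies in some set $H_i$ of the system of $S[e]$. It lies in only one, since all the constants are at least $c$. By Lemma~\ref{lem:system}(c), there is a cell $(b,K')$.

The string $b$ vanishes on $D$ and is $1$ on $\supp K'$. So for each nonzero $z\in K'$, the string $b+z\in S$ vanishes on $D$. Since $j\geq3$, the set $D$ contains three classes $E_{\psi_1}$, $E_{\psi_2}$ and $E_{\psi_1+\psi_2}$. A string of type (I) has $w_\psi=0$ for all $\psi$ by \eqref{eq:fourier}, so it cannot vanish on a whole class. The zeros in $E$ of a string of type (II) form the support of an element of $K$, and such a support cannot contain all three classes.

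Thus $b+z$ is of type (III). This means that $z_E=y_E\neq0$ for every nonzero $z\in K'$. That is impossible for three nonzero elements $z_1$, $z_2$ and $z_1+z_2$ of $K'$, and the claim follows.

\medskip
Let $V=\aff S$, and let $H=\{v\in V\mid v\text{ is $1$ on }E\}$. Note that $a\in H$. Claims 1 and 2 give
\begin{equation}\label{eq:translate}
(S+K)\setminus H\subseteq S .
\end{equation}
For a class $E_\psi$ and $e\in E_\psi$, it follows that $S\subseteq S[e]+K$ and $S[e]+\ker\psi=S[e]$. The first relation gives $V=\aff S[e]+K$, and the second then gives $\aff S[e]=V[e]$.

\medskip\noindent\textbf{Claim 3:} The function $w-c\ind_H$ is constant on every coset of $K$ in $V$.

Let $C$ be such a coset, and let $e\in E_\psi$ with $\psi\ne0$. The set $C[e]$ is a coset of $\ker\psi$ in $V[e]$. By Lemma~\ref{lem:system}(d) applied to $S[e]$, the function $w$ is constant on $C[e]$. The sets $C[e]$ and $C[e']$ intersect whenever $e$ and $e'$ belong to different classes, and there is more than one class. These sets cover $C\setminus H$, so $w$ is constant on $C\setminus H$. If $C$ meets $H$, it does so in a single string $b$. In that case $w(b)-w(b+y)=2|\supp y|=c$ for every nonzero $y\in K$. This proves the claim.

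\medskip
Now fix a class $E_\psi$ and $e\in E_\psi$. Write the system of $S[e]$ on $V[e]$ as $K_2,\dots,K_q$, with supports $E_2,\dots,E_q$ and constants $c_2,\dots,c_q$.

\medskip\noindent\textbf{Claim 4:} $E_i\cap E=\emptyset$ for $2\le i\le q$.

By Lemma~\ref{lem:system}(d), $E_i$ is disjoint from $\supp(\ker\psi)=E\setminus E_\psi$. So for $z\in K_i$, the string $a+z$ is $1$ on $E\setminus E_\psi$. Then $w_{\psi'}(a+z)=m$ for $\psi'\neq0,\psi$, and \eqref{eq:fourier} shows that $w$ is not constant on $a+z+K$. By Claim 3, we have $a+z+y\in H$ for some $y\in K$. This $y$ vanishes on $E\setminus E_\psi$. The forms other than $\psi$ span the dual of $K$, so $y=0$. Thus $a+z\in H$, and $z$ vanishes on $E$.

\medskip
It remains to check that $K,K_2,\dots,K_q$, with the constants $c,c_2,\dots,c_q$, form a system for $S$ on $V$. Put $H_i=\{v\in V\mid v\text{ is $1$ on }E_i\}$. By Claim 4, $H_i$ is invariant under $K$. The functions $w-c\ind_H$ and $\sum_{i\geq2}c_i\ind_{H_i}$ are both invariant under $K$, and they agree on $V[e]$. Hence they agree on $V=V[e]+K$.

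In particular, $S$ avoids $H$ and all the $H_i$. Conversely, suppose that $v\in V$ avoids these sets, and choose $y\in K$ with $v+y\in V[e]$. Then $v+y$ avoids all the $H_i$, so it lies in $S[e]$. By \eqref{eq:translate}, $v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition 2 implies condition 1 by Corollary~\ref{cor:inclusions}. Condition 1 implies condition 3 by Lemmas~\ref{lem:construction} and~\ref{lem:normal}.

Suppose that condition 3 holds, so that $S=\mathscr S(f)$ has a system. Then $f\in\A\cup\D_1$ by Corollary~\ref{cor:inclusions}. By Lemma~\ref{lem:system}(a)--(c), each face is affine or has a cell. In the latter case it has at least seven strings. This gives condition 2.

A face $S[J]$ is non-affine exactly when some string of $\bigcup_iH_i$ vanishes on $J$. A string $a$ has $n-w(a)/2$ zeros, and the least excess on $\bigcup_iH_i$ is $\min_ic_i$. So the largest value of $n_0$ on a non-affine face is $n-\min_ic_i/2$. The formula for the level follows from Lemma~\ref{lem:criterion}.
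\end{proof}

\begin{remark}
At level $1$, the formula gives $c_i=2n$ for some $i$. Then $H_i$ contains the all-$1$ string, so $q=1$ and no opposite pair is present. This is the normal form in Theorem~\ref{thm:ST}.
\end{remark}

\section{Support size of the exceptions}\label{sec:levels}

By Theorem~\ref{thm:main}, the upper bound in Theorem~\ref{thm:levels} amounts to the following lemma. A large face need not contain the given three-string face. The main step of the proof is therefore to find a long chain of non-affine faces elsewhere.

\begin{lemma}\label{lem:size}
If $S\in\Up$ has depth $t$ and has a face $T$ with $|T|=3$, then $|S|\leq2^{t+1}-1$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Every face containing $T$ is non-affine. In particular, Lemma~\ref{lem:majority} gives a proper face $G$ with $|S|\le2|G|-1$, and $G$ has depth at most $t-1$. If $G$ has a three-string face, then $|G|\leq2^t-1$ by induction, and we are done.

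Otherwise $G$ has a Hadamard system on $W=\aff G$. Let $d=\dim W$. Since $|S|\leq2^{d+1}-1$, it suffices to prove that $t\geq d$.

Call $J\subseteq I$ \emph{independent} if its coordinates are linearly independent forms on $\vec W$. For such a set, $W[J]$ is a flat of dimension $d-|J|$, and $G[J]$ spans it by Lemma~\ref{lem:system}(a),(b). Pinning the elements of $J$ one at a time therefore gives a chain of $|J|+1$ distinct faces from $S$ down to $S[J]$. If $S[J]$ is non-affine, then so is every face in this chain.

Let $Z$ be the set of coordinates that vanish on $T$, so that $T=S[Z]$. Let $J$ be a maximal independent subset of $Z$, and put $M=\{y\in\vec W\mid y_Z=0\}$. Then $\dim M=d-|J|$ and $T\subseteq S[J]$. There are three cases.

\begin{itemize}
\item $\dim M\leq1$. Then $t\geq|J|+1\geq d$.

\item $\dim M=2$. The face $G[J]$ spans a plane and does not have exactly three strings, so it has four. Hence $S[J]\neq T$. Appending $T$ to the chain gives $t\geq|J|+2=d$.

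\item $\dim M\geq3$. Let $C$ be a coset of $M$ that meets $T$. The coordinates in $Z$ vanish on $C$, so $C\cap S\subseteq T$. Thus $C\cap S$ lies in a hyperplane $C_0$ of $C$. Choose $x\in C\cap S$ and $b\in C\setminus C_0$ so that $x\vee b$ has as few $1$s as possible. Note that $b\notin S$. Let
\[
N=\{y\in\vec W\mid \supp y\subseteq\supp(x\vee b)\}.
\]
Then $x+b\in N\subseteq M$.

We claim that $\dim N=1$. Otherwise there is a nonzero $y\in N\cap\vec{C_0}$. Since $y\in\vec W=G+G$, \eqref{eq:zero} gives $e\in\supp y$ with $x_e=0$. By the definition of $N$, we have $b_e=1$. Now $b+y\in C\setminus C_0$, and the support of $x\vee(b+y)$ lies in $\supp(x\vee b)\setminus\{e\}$. This contradicts the choice of $x$ and $b$.

It follows that the zeros of $x\vee b$ contain an independent set $J'$ of size $d-1$. The face $G[J']$ spans a line with direction $x+b$, so it equals $\{\alpha,\alpha+x+b\}$ for some $\alpha$. Then $S[J']$ contains $x$, $\alpha$ and $\alpha+x+b$, but not their sum $b$. It is non-affine, and so $t\geq|J'|+1=d$.\qedhere
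\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Only the sharpness remains. For $u\in\Z_2^{t+1}$, let
\[
\Phi(u)=\bigl(h_{t+1}(u),\ u_1,1+u_1,\ \dots,\ u_{t-1},1+u_{t-1}\bigr),
\]
and put $S=\{\Phi(u)\mid u\neq0\}$. This set has $2^{t+1}-1$ strings, and it is $\delta_1$-affine by Corollary~\ref{cor:inclusions}. A non-affine face has $\Phi(0)$ in its affine hull, so its zero coordinates are among $u_1,\dots,u_{t-1}$. Pinning all of these leaves three strings. Hence $S$ has level $t$ by Lemma~\ref{lem:criterion}, and it is not a Hadamard sum by Theorem~\ref{thm:main}. Pinning them one at a time shows that its depth is also $t$.
\end{proof}

\section{Weighted signatures}\label{sec:weights}

Let $\ii=\sqrt{-1}$. Call a function on a flat \emph{quadratic} if it is a nonzero constant times a product of functions $\ii^{\lambda}$, where each $\lambda$ is an affine function with values in $\{0,1\}$. Equivalently, in any affine coordinates $u_s$ it has the standard form
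\begin{equation}\label{eq:quadratic}
\kappa\cdot\ii^{\,\sum_sa_su_s+2\sum_{s<s'}b_{ss'}u_su_{s'}},\qquad \kappa\neq0,\ a_s\in\Z_4,\ b_{ss'}\in\Z_2 .
\end{equation}
Quadratic functions form a group under multiplication. They restrict to smaller flats and extend to larger ones. Each factor $\ii^\lambda$, and hence each quadratic function $\phi$, satisfies
\begin{equation}\label{eq:cube}
\prod_{\epsilon\in\{0,1\}^3}\phi(v+\epsilon_1y_1+\epsilon_2y_2+\epsilon_3y_3)^{(-1)^{\epsilon_1+\epsilon_2+\epsilon_3}}=1 .
\end{equation}

The class $\A_{\mathbb C}$ consists of the zero function and the functions that are quadratic on a flat and zero elsewhere. The class $\mathscr P$ consists of the products of unary functions, binary equalities and binary disequalities. For a partition $M$ of the coordinates into pairs, let $f|_M$ be $f$ multiplied by a disequality on each pair. We use three known results.

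\begin{enumerate}
\item[(K1)] Sums over all Boolean assignments of products of functions from a fixed finite subset of $\A_{\mathbb C}$ can be computed in polynomial time~\cite{CLX}.
\item[(K2)] For every flat of strings of excess $0$, the coordinates can be partitioned into pairs that take opposite values on the flat~\cite[Lemma~5.7]{CFS}.
\item[(K3)] For a finite set $\mathcal F$ of complex-valued EO signatures, $\EO(\mathcal F)$ is \#P-hard unless $f|_M\in\A_{\mathbb C}$ for all $f\in\mathcal F$ and all $M$, or $f|_M\in\mathscr P$ for all $f\in\mathcal F$ and all $M$~\cite{MWX2}.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Let $H$ be a flat of codimension $k\geq3$ in a flat $V$. Suppose that a function $\phi$ on $V\setminus H$ is quadratic on every flat in $V\setminus H$. Then $\phi$ extends to a quadratic function on $V$.
\end{lemma}

\begin{proof}
Choose coordinates with $H=\{u_1=\dots=u_k=0\}$, and let $L$ be the linear span of $u_1,\dots,u_k$. After dividing by a quadratic function, we may assume that $\phi=1$ on $\{u_1=1\}$.

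Let $\ell\in L\setminus\{0,u_1\}$. Applying \eqref{eq:quadratic} on the flat $\{\ell=1\}$, we see that on $\{u_1=0,\ell=1\}$ the function $\phi$ is a power of $\ii$ times $(-1)$ raised to an affine function. These flats cover $\{u_1=0\}\setminus H$ and intersect pairwise, so $\phi^2$ is constant on this set. Hence $\phi=\ii^a(-1)^{p}$ there, where $a$ is a constant and $p$ is a $\Z_2$-valued function that is affine on each of these flats.

We show that $p$ is the restriction of an affine function. After subtracting an affine function, we may assume that $p=0$ on $\{u_1=0,u_2=1\}$. Then $p$ is constant on $\{u_1=u_2=0,\ell=1\}$ for each $\ell\in L$ outside the span of $u_1,u_2$. These flats cover $\{u_1=u_2=0\}\setminus H$ and intersect pairwise. So $p$ equals $0$ or $1+u_2$ on its whole domain.

Thus $p$ extends to an affine function on $V$. The function $\ii^{a(1-u_1)}(-1)^{(1-u_1)p}$ is quadratic and extends $\phi$.
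\end{proof}

\begin{lemma}\label{lem:extendall}
Suppose that $S$ has a Hadamard system on $V$, and that $\phi$ is quadratic on every flat in $S$. Then $\phi$ extends from $S$ to a quadratic function on $V$.
\end{lemma}

\begin{proof}
Let $S_i=V\setminus(H_{i+1}\cup\dots\cup H_q)$, so that $S_0=S$ and $S_q=V$. Suppose that $\phi$ has been extended to $S_{i-1}$ and is quadratic on every flat in it. Fix linearly independent $y_1,y_2,y_3\in K_i$. For $v\in S_i\cap H_i$, the other seven strings in \eqref{eq:cube} lie in $S_{i-1}$. Define $\phi(v)$ by that equation.

Let $A\subseteq S_i$ be a flat. Then $A'=A+K_i$ is also a flat in $S_i$, and $A'\cap H_i$ is empty or has codimension at least $3$ in $A'$. By Lemma~\ref{lem:extend}, the restriction of $\phi$ to $A'\setminus H_i$ has a quadratic extension to $A'$. This extension satisfies \eqref{eq:cube}, so it agrees with $\phi$ on $A'\cap H_i$. Thus $\phi$ is quadratic on $A$, and induction on $i$ completes the proof.
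\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Suppose that each $f\in\mathcal F$ agrees on its support $S$ with some $g\in\A_{\mathbb C}$. We may take the support of $g$ to be $\aff S$. The strings in $\aff S\setminus S$ have positive excess. Under any orientation, the excesses at all vertices sum to $0$. So, as in~\cite{MWX1}, replacing each $f$ by its $g$ does not change the value of an instance. Now (K1) applies.

For hardness, we examine the two alternatives in (K3). Suppose that all $f|_M$ are in $\A_{\mathbb C}$. By (K2), each $f$ is quadratic on every flat in its support. By Lemma~\ref{lem:extendall}, it agrees on its support with a member of $\A_{\mathbb C}$. This is the tractable case.

The second alternative cannot hold. Take $f\in\mathcal F$ with non-affine support. By Theorem~\ref{thm:main} and Lemma~\ref{lem:minimal}, its support has a face $(a+K)\setminus\{a\}$, where $(a,K)$ is a cell. Pinning one coordinate of $\supp K$ gives an affine face $A$ of dimension at least $2$. Choose $M$ for $A$ by (K2). If $f|_M\in\mathscr P$, then pinning shows that $A$ is the support of a function in $\mathscr P$. So $\vec A$ has a basis with pairwise disjoint supports. But all nonzero elements of $K$ have supports of the same size $w(a)/2$, so no two of these supports are disjoint.
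\end{proof}

\section{Hardness result}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The first part uses one Hadamard code for each string that is to be excluded. The second part encodes cliques in the function $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 1]
Let $k=t+1$, and let $R\subseteq\Z_2^k$ be non-affine. Define $\Phi(v)$ to be the concatenation of $v$, its complement, and the strings $h_k(v+p)$ for all $p\in\Z_2^k\setminus R$. This map is injective and affine. The excess of $\Phi(v)$ is $0$ for $v\in R$, and $2^k$ otherwise. By Corollary~\ref{cor:inclusions}, $\Phi(R)$ is $\delta_1$-affine. The affine hulls of the faces in a chain have distinct dimensions. For non-affine faces these dimensions lie between $2$ and $k$, so the depth is at most $k-1=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 2]
By Lemma~\ref{lem:criterion}, a non-affine face with $\Delta\leq0$ certifies that $f\notin\A\cup\D_1$. So the problem is in coNP.

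For hardness, consider the problem of deciding whether a graph on $[N]=\{1,\dots,N\}$ has a clique of size $k$, where $5\le k\le N$. This problem is NP-complete~\cite{Karp}. We build a matrix with rows indexed by $[N]$, describing each column by the set of rows in which it is $1$. We use three gadgets, in each of which every row has excess $0$. Their contributions to $\Delta(T)$, for a set $T$ of at least three rows, are as follows.
\begin{itemize}
\item $P$ has the columns $\{v\}$ for $v\in[N]$, and $N-2$ copies of $[N]$. It contributes $|T|-2$.
\item $P_{uv}$ has the four columns $\{u,v\}$, $[N]\setminus\{u\}$, $[N]\setminus\{v\}$ and $\emptyset$. It contributes $-1$ if $u,v\in T$, and $0$ otherwise.
\item $\overline{P}_{uv}$ is the complement of $P_{uv}$. It contributes $1$ if $u,v\in T$, and $0$ otherwise.
\end{itemize}
Take $\binom k2$ copies of $P$, then $k-2$ copies of $P_{uv}$ for every pair $\{u,v\}$, and then $kN^2$ copies of $\overline P_{uv}$ for every non-edge $\{u,v\}$. The matrix has polynomial size and distinct rows. Let $f$ be the EO signature supported on these rows.

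If $|T|=s\geq3$ and $T$ contains $\bar e$ non-edges, then
\begin{align*}
\Delta(T)&=\binom k2(s-2)-(k-2)\binom s2+kN^2\bar e\\
&=\tfrac12(k-s)\bigl((k-2)s-2(k-1)\bigr)+kN^2\bar e .
\end{align*}
The first line is positive when $\bar e\geq1$. In the second line, $(k-2)s-2(k-1)\geq k-4>0$. Hence $\Delta(T)\leq0$ if and only if $T$ is a clique of size at least $k$.

In particular, $\Delta(T)>0$ whenever $s=3$. By \eqref{eq:triple}, the sum of three distinct rows has positive excess. So $f\in\Up$, and the non-affine faces are exactly those with at least three rows.

If there is no $k$-clique, then $f\in\D_1$ by Lemma~\ref{lem:criterion}. If $T$ is a $k$-clique, then by \eqref{eq:closure} the smallest face containing $T$ has $\Delta\leq0$. In that case $f\notin\A\cup\D_1$.
\end{proof}

\end{document}
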